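# A sharp threshold for testing conditional independence using maximal conditional correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal nonlinear conditional correlation $\rho_1(X,Y|Z=z)$ is an invariant measure of conditional association between random vectors. We determine how large it must be, at some unknown point $z$, for conditional dependence to be detectable from $n$ observations. For Sobolev–Hölder classes of conditional copulas in arbitrary dimensions, there is a sharp threshold $C_*r_n$, where $r_n$ is proportional to a power of $n$. Slightly below it, no test is asymptotically better than guessing. Slightly above it, both error probabilities tend to zero. The constant $C_*$ is the value of a variational problem of Kesten–Stigum type. A single test attains the threshold for all smoothness parameters, with no logarithmic or constant loss. The conditional marginal distributions may be estimated, under a product condition on the errors that is necessary up to its order when the two errors are equal.

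## 1. Introduction

We consider testing whether two random vectors $X$ and $Y$ are conditionally independent given a continuous random vector $Z$, from an i.i.d. sample of size $n$. Some restriction on the distributions is unavoidable. Shah and Peters [21] showed that, without one, no valid test has power. Sutherland [23] showed that even pointwise asymptotic validity is incompatible with consistency against all alternatives. Under smoothness assumptions, Neykov, Balakrishnan and Wasserman [16] found minimax rates for scalar variables with dependence measured in total variation; see also Kim et al. [11].

Huang [9] proposed to measure dependence by
$$\rho(z)=\rho_1(X,Y|Z=z),$$
the largest correlation between a function of $X$ and a function of $Y$ given $Z=z$. This measure is symmetric, is invariant under one-to-one transforms of $X$ and of $Y$, and vanishes exactly under conditional independence. Its essential supremum is the maximal partial correlation of Romanovič [20]; see Yu [25]. The test in [9] averages squared sample canonical correlations over a grid of points. It is consistent, but in the example worked out there, the alternatives shown to be detectable shrink only logarithmically in $n$. Spectral statistics have been studied again recently by Fröhlich et al. [6]. These works leave open how small a maximal conditional correlation can be detected, and by which test.

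We answer this question asymptotically, including the constant. Suppose that the conditional copula has Sobolev smoothness $s$ in its $D=\dim X+\dim Y$ arguments and Hölder smoothness $\alpha$ in $z\in[0,1]^d$. Put
$$\gamma=\Bigl(2+\frac d\alpha+\frac D{2s}\Bigr)^{-1}.$$
The answer has the following features.

- **(Q1)** There is an explicit $r_n(z)\asymp n^{-\gamma}$ and a constant $C_*$ such that the minimax sum of error probabilities jumps from 1 to 0 as $\sup_z\rho(z)/r_n(z)$ crosses $C_*$.
- **(Q2)** One test attains this threshold for all $s>D/2$, all $\alpha>0$ and all radii of the smoothness class.
- **(Q3)** The threshold is the same for known and for sufficiently well estimated conditional marginals.

Classical nonparametric testing behaves differently. In supremum norm, the search over locations costs a power of $\ln n$; see Lepski and Tsybakov [13], Dümbgen and Spokoiny [4] and Rohde [19]. In $L^2$, the optimal power varies continuously with the separation (Ermakov [5]), and unknown smoothness costs a power of $\ln\ln n$ (Spokoiny [22]). Neither cost is incurred here. This is a property of maximal correlation: we show that a logarithm reappears when $\rho(z)$ is replaced by the root mean square contingency. We are not aware of an earlier exact threshold for testing in maximal conditional correlation.

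The mechanism is the phase transition of spiked random matrices [1, 17]. For a rank-one signal in Gaussian noise with a known variance profile, the spectral threshold is the operator norm of a matrix of signal-to-noise ratios; see Behne and Reeves [2], Guionnet et al. [7] and Mergny, Ko and Krzakala [14]. That criterion motivates our constant. It cannot be applied directly, since here the signal has arbitrary rank, its profile and location are unknown, and the noise is not Gaussian. We use instead sums over long cycles, an idea from Mossel, Neeman and Sly [15], Kong and Valiant [12] and Hopkins and Steurer [8]. Thépaut and Verzelen [24] use related unbiased statistics to estimate the norms of a matrix in Gaussian noise. The transformation by estimated conditional distribution functions follows Bergsma [3] and Petersen and Hansen [18], and the lower bound uses Ingster's mixture method [10]. The main new steps are a variance bound that needs only second moments (Lemma 1), and a compression argument that matches every smooth alternative to one of a small family of statistics (Section 6.3).

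Section 2 defines the smoothness classes and the constant $C_*$. The test and the main theorems are in Section 3. Section 4 treats an example with unknown marginals, Section 5 contains remarks, and the longer proofs are collected in Section 6.

## 2. Maximal conditional correlation and the critical constant

Let $X$, $Y$ and $Z$ take values in $R^{d_X}$, $R^{d_Y}$ and $[0,1]^d$, where $d_X,d_Y,d\ge1$, and let $D=d_X+d_Y$. For a matrix or an integral kernel, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The entrywise product of matrices is written $\circ$. The letter $C$ denotes constants that may change from line to line. The following conditions will be used.

- **(R1)** There are measurable maps $F$ and $G$ such that, given $Z$, $U=F(X,Z)$ is uniform on $[0,1]^{d_X}$ and $V=G(Y,Z)$ is uniform on $[0,1]^{d_Y}$. Moreover, $X$ is almost surely a measurable function of $(U,Z)$, and $Y$ of $(V,Z)$.
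- **(R2)** Given $Z=z$, $(U,V)$ has a square integrable density $c(u,v|z)$, the conditional copula density.
- **(R3)** $Z$ has a continuous positive density $f_Z$ on $[0,1]^d$.

For scalar $X$ with a continuous conditional distribution function, $F$ is that function. For a vector with a conditional density, $F$ is the Rosenblatt transform.

Let $\phi_i$, $i\in\{0,1,\dots\}^{d_X}$, and $\psi_j$, $j\in\{0,1,\dots\}^{d_Y}$, be the orthonormal tensor bases built from $1,\sqrt2\cos\pi u,\sqrt2\cos2\pi u,\dots$. We discard the constant functions by putting $\phi_0=\psi_0=0$. Since the marginals of $c$ are uniform,
$$c(u,v|z)=1+\sum_{i,j}A_{ij}(z)\phi_i(u)\psi_j(v),$$
where row $0$ and column $0$ of $A(z)$ vanish. Given $Z=z$, every centered square integrable function of $X$ has the form $\sum x_i\phi_i(U)$, and similarly for $Y$. Therefore
$$\rho(z)=\|A(z)\|.$$
The root mean square contingency is $\|A(z)\|_2$.

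For $\alpha>0$, let $\alpha_0$ be the largest integer below $\alpha$. For a matrix-valued or kernel-valued function $H$, put
$$[H]_\alpha=\max_{|\nu|=\alpha_0}\ \sup_{t\ne t'}\frac{\|\partial^\nu H(t)-\partial^\nu H(t')\|_2}{|t-t'|^{\alpha-\alpha_0}}.$$
Fix $s>D/2$ and $L_1,L_2>0$. Let $\mathcal C=\mathcal C(s,\alpha,L_1,L_2)$ be the class of conditional copulas such that
$$\sup_z\sum_{i,j}|(i,j)|^{2s}A_{ij}(z)^2\le L_1^2,\qquad [A]_\alpha\le L_2. \tag{2.1}$$
Fix a closed cube $\mathcal Z_0\subset(0,1)^d$ of positive volume. The size of an alternative $P$ is measured by
$$\Delta_n(P)=\sup_{z\in\mathcal Z_0}\frac{\rho(z)}{r_n(z)},\qquad r_n(z)=\biggl(\frac{L_1^{D/(2s)}L_2^{d/\alpha}}{nf_Z(z)}\biggr)^{\gamma}.$$

**Definition 1.** $C_*=C_*(s,\alpha,d_X,d_Y,d)$ is the supremum of $\|K_0\|$ over all maps $t\mapsto K_t$ from $R^d$ into $L^2([0,\infty)^{d_X}\times[0,\infty)^{d_Y})$ such that
$$[K]_\alpha\le1,\qquad \sup_t\iint|(\xi,\zeta)|^{2s}K_t(\xi,\zeta)^2\,d\xi\,d\zeta\le1,\qquad \Bigl\|\int K_t^2\,dt\Bigr\|\le1. \tag{2.2}$$
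In the last condition, $K_t$ is squared pointwise, and the integral is regarded as the kernel of an operator.

The first two conditions in (2.2) are rescaled versions of (2.1). The third expresses undetectability. For instance, suppose that $A(z)$ has rank one, with fixed singular vectors spread evenly over $p$ and $q$ frequencies. Before rescaling, the third condition is then $n\int\rho^2f_Z\,dz\le\sqrt{pq}$, which is the Kesten–Stigum bound for a $p\times q$ table.

We will use a finite-dimensional version of Definition 1. For $\sigma\in(0,1]$, consider functions $H$ on $R^d$ whose values are matrices indexed by $a\in\{0,\dots,b-1\}^{d_X}$ and $a'\in\{0,\dots,b-1\}^{d_Y}$, for some $b$. Let $C_\sigma$ be the supremum of $\|H(0)\|$ over all such $H$ and $b$, subject to:

- **(H1)** $[H]_\alpha\le1$.
- **(H2)** $\sum_{a,a'}(\sigma|(a,a')|)^{2s}H_{aa'}(t)^2\le1$ for every $t$.
- **(H3)** $q_\sigma(H):=\sigma^{-D/2}\|\int H\circ H\,dt\|\le1$.

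**Fact 1.** *Suppose that $[H]_\alpha\le1$ on a convex set containing the cube $Q=t_0+[-1,1]^d$. Let $\|\cdot\|_*$ be either $\|\cdot\|$ or $\|\cdot\|_2$. Then, for $|\nu|\le\alpha_0$ and $t$ in that set with $|t-t_0|\le R$,*
$$\|\partial^\nu H(t)\|_*\le C\Bigl\{1+\Bigl(\int_Q\|H\|_*^2\Bigr)^{1/2}\Bigr\},$$
*where $C$ depends only on $\alpha$, $d$ and $R$.*

*Proof.* By applying linear functionals of norm one, we may assume that $H$ is scalar. On bounded sets, $H$ and its derivatives differ by a bounded amount from those of its Taylor polynomial of degree $\alpha_0$ at $t_0$. All norms on the space of such polynomials are equivalent. ∎

**Fact 2.** *(i) Under (H1)–(H3), $\|\partial^\nu H(t)\|_2\le C$ for all $t$ and $|\nu|\le\alpha_0$, and*
$$\sum_{a,a'}\{\sigma(|(a,a')|+\sqrt D)\}^{2s}H_{aa'}(t)^2\le1+\tau(\sigma). \tag{2.3}$$
*Here $C$ does not depend on $H$ or $\sigma$, and $\tau$ does not depend on $H$ and satisfies $\tau(\sigma)\to0$ as $\sigma\to0$.*

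*(ii) $0<C_*<\infty$, and $C_\sigma\to C_*$ as $\sigma\to0$.*

*Proof.* The entries with $\sigma|(a,a')|<1$ lie in a box with at most $2/\sigma$ indices along each axis. Testing (H3) on constant vectors supported by this box shows that the sum of $\int H_{aa'}^2\,dt$ over the box is at most $2^{D/2}$. By (H2), the squares of the other entries sum to at most 1 at each $t$. Hence $\int_Q\|H\|_2^2\le2^{D/2}+2^d$ for every $t_0$, and Fact 1 gives the first claim. Then (2.3) follows from the inequality $(x+y)^{2s}\le(1+\varepsilon)x^{2s}+C_\varepsilon y^{2s}$.

For (ii), let $Q_{aa'}=\sigma\{(a,a')+[0,1)^D\}$. Given $H$, let $K_t=\sigma^{-D/2}H_{aa'}(t)$ on $Q_{aa'}$. By (2.3), $K/\sqrt{1+\tau(\sigma)}$ satisfies (2.2). Thus $C_\sigma\le\sqrt{1+\tau(\sigma)}\,C_*$.

Conversely, given $K$ satisfying (2.2), let $H_{aa'}(t)=\sigma^{-D/2}\int_{Q_{aa'}}K_t$. This is an orthogonal projection, so (H1) holds. Since $H_{aa'}^2\le\int_{Q_{aa'}}K_t^2$, (H2) holds. By the same inequality, $\sigma^{-D/2}\int H\circ H\,dt$ is dominated entrywise by a compression of the operator $\int K_t^2\,dt$, so (H3) holds. Also $\|H(0)\|\to\|K_0\|$ as $\sigma\to0$ and $\sigma b\to\infty$. Hence $\liminf C_\sigma\ge C_*$, and $C_*<\infty$ by (i). A small multiple of a smooth bump satisfies (2.2), so $C_*>0$. ∎

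## 3. A test of conditional independence

### 3.1. Estimation of power sums of singular values

The largest singular value of a noisy matrix is a biased estimate of the norm of its mean. We replace it by an unbiased estimate of a high power sum. Let $M_1,\dots,M_g$ be i.i.d. random matrices with finite second moments, and let $\Gamma=gEM_1$. For $2\le k<g/2$, define
$$T=\frac{g^{2k}}{(g)_{2k}}\sum_{l_1,\dots,l_{2k}\text{ distinct}}\operatorname{tr}\bigl(M_{l_1}M_{l_2}^T\cdots M_{l_{2k-1}}M_{l_{2k}}^T\bigr), \tag{3.1}$$
where $(g)_j=g(g-1)\cdots(g-j+1)$. Then $ET=\operatorname{tr}(\Gamma\Gamma^T)^k$.

**Lemma 1.** *Suppose that the rows and the columns are partitioned into $I$ blocks in total, each of size at least $m$. Let $S$ be a nonnegative matrix, constant on each product of a row block and a column block, such that for every fixed matrix $\Lambda$,*
$$g\operatorname{Var}\Bigl(\sum_{i,j}\Lambda_{ij}(M_1)_{ij}\Bigr)\le\sum_{i,j}S_{ij}\Lambda_{ij}^2. \tag{3.2}$$
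*Suppose that $\|S\|\le(1-2k/g)\kappa$ and $\theta^2\ge\max(\kappa,\|\Gamma\|^2)$, where $\kappa,\theta>0$. Put*
$$\omega=\max\Bigl(m^{-1/2},\frac{\|\Gamma\|_2^2}{m\theta^2}\Bigr),\qquad\varepsilon_0=8k^3I^2\omega.$$
*If $\varepsilon_0\le1/2$, then*
$$\operatorname{Var}T\le2kI\kappa^{2k}+2\varepsilon_0\theta^{4k}.$$

Section 6.1 contains the proof. Nothing is assumed about the singular vectors of $\Gamma$ or the shape of the matrix.

The maps $F$ and $G$ are usually unknown. We suppose that estimates are available from an auxiliary sample, and we condition on that sample.

- **(A1)** Maps $\hat F$, $\hat G$ and numbers $\delta_X=\delta_{X,n}$, $\delta_Y=\delta_{Y,n}$ are given. Every coordinate of $\hat F-F$ is bounded in absolute value by $\delta_X$, and every coordinate of $\hat G-G$ by $\delta_Y$.

Let $\mathcal P_n$ be the set of distributions satisfying (R1) and (A1). Write $\hat U=\hat F(X,Z)$ and $\hat V=\hat G(Y,Z)$. Choose integers $B=B_n\to\infty$ with $B\le\ln\ln n$, and put
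$$k=\lceil B^{D+d+2}\ln n\rceil,\qquad g=4Bk.$$
We assume that $g$ divides $n$. Otherwise fewer than $g$ observations are discarded, which affects none of the limits below.

A *weight* $W$ is a matrix-valued function of $z$, specified as follows.

1. Choose integers $b\le B$ and $(\ln n)^{14}\le\ell\le n$. The rows of $W$ are indexed by $\{0,\dots,b\ell-1\}^{d_X}$ and are divided into the blocks $a\ell+\{0,\dots,\ell-1\}^{d_X}$. The columns are treated in the same way.
2. Choose a cube in $[0,1]^d$, called the *window*, whose corners have coordinates that are multiples of $n^{-2}$. Divide it into $b^d$ congruent cells.
3. On each cell $Q$, let $W(z)=W_Q$, a matrix that is constant on products of blocks and whose entries are multiples of $n^{-2}$ in $[-1,1]$. Outside the window, let $W=0$.

There are at most $\exp(CB^{D+d}\ln n)$ weights. For a weight $W$, let
$$\Xi_l=W(Z_l)\circ\bigl(\phi_i(\hat U_l)\psi_j(\hat V_l)\bigr)_{i,j},\qquad1\le l\le n.$$
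Split the sample into $g$ groups of equal size, and let $M_1,\dots,M_g$ be the sums of the $\Xi_l$ over the groups. Denote the statistic (3.1) by $T_W$. It estimates a power sum of the singular values of $\Gamma_W=nE\Xi_1$, which is a locally weighted version of $A(z)$.

Put
$$\eta_X=\exp(\pi d_Xb\ell\delta_X)-1,\qquad\eta_Y=\exp(\pi d_Yb\ell\delta_Y)-1,$$
and let $\bar n(Q)=(\sqrt{\#\{l:Z_l\in Q\}}+\ln n)^2$. Call $W$ *admissible* if
$$(1+\eta_X)^2(1+\eta_Y)^2\Bigl\|\sum_Q\bar n(Q)\,W_Q\circ W_Q\Bigr\|\le1-\frac1B \tag{3.3}$$
and
$$\eta_X\eta_Y\sum_Q\bar n(Q)\max_{i,j}|(W_Q)_{ij}|\le\frac12. \tag{3.4}$$
**The test rejects conditional independence if $T_W>1$ for some admissible weight $W$.** It does not depend on $s$, $\alpha$, $L_1$, $L_2$, $f_Z$ or $\mathcal Z_0$.

### 3.2. Asymptotic properties and the detection threshold

The first theorem controls false rejections in all windows at once. It requires no condition on the distribution of $Z$.

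**Theorem 3.1.** *Uniformly over $P\in\mathcal P_n$, the following event has probability tending to zero: $T_W>1$ for some admissible $W$ on whose window $X$ and $Y$ are conditionally independent given $Z$. In particular, the size of the test tends to zero.*

For the power, we need a condition on the estimated marginals.

- **(A2)** $n^{\gamma/s}(\delta_X+\delta_Y)\to0$ and $n^{\gamma(1+2/s)}\delta_X\delta_Y\to0$.

Fix $f_Z$ satisfying (R3). Let $\mathcal A_n(x)$ be the set of $P\in\mathcal P_n$ such that $Z$ has density $f_Z$, the conditional copula belongs to $\mathcal C$, and $\Delta_n(P)\ge x$.

**Theorem 3.2.** *Suppose that (A2) holds. For every $\varepsilon>0$, the probability of rejection tends to one uniformly over $\mathcal A_n((1+\varepsilon)C_*)$.*

The converse holds even for tests that know the class $\mathcal C$ and the distributions of $(X,Z)$ and $(Y,Z)$.

**Theorem 3.3.** *Let $P_0$ be a conditionally independent distribution satisfying (R1), possibly depending on $n$, under which $Z$ has density $f_Z$. For $0<\varepsilon<1$ and every sequence of tests $\Phi_n$,*
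$$\limsup_{n\to\infty}\Bigl(\inf_PE_P\Phi_n-E_{P_0}\Phi_n\Bigr)\le0. \tag{3.5}$$
*The infimum is over all $P$ that have the same $(X,Z)$- and $(Y,Z)$-marginals as $P_0$, have conditional copula in $\mathcal C$, and satisfy $\Delta_n(P)\ge(1-\varepsilon)C_*$.*

These three theorems are proved in Sections 6.2–6.4. Together they give the main result.

**Corollary 1.** *Let $\mathcal N_n$ be the set of conditionally independent distributions in $\mathcal P_n$. Suppose that (A2) holds and that $\mathcal N_n$ contains a distribution under which $Z$ has density $f_Z$. Then*
$$\lim_{n\to\infty}\inf_{\Phi_n}\Bigl\{\sup_{P\in\mathcal N_n}E_P\Phi_n+\sup_{P\in\mathcal A_n(x)}E_P(1-\Phi_n)\Bigr\}=\begin{cases}1,&0<x<C_*,\\0,&x>C_*.\end{cases}$$
*For $x>C_*$, the limit is attained by the test in Section 3.1.*

The last theorem shows that both the choice of measure and condition (A2) matter. It is proved in Section 6.5.

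**Theorem 3.4.** *(i) For some $c_1>0$, (3.5) remains true if the condition on $\Delta_n(P)$ is replaced by*
$$\sup_{z\in\mathcal Z_0}\|A(z)\|_2\ge c_1(\sqrt{\ln n}/n)^\gamma.$$

*(ii) Let $\hat F(x,z)=x$, $\hat G(y,z)=y$ and $\delta_X=\delta_Y=\delta\in(0,1]$. There is $P_1\in\mathcal P_n$, with $Z$-density $f_Z$ and conditional copula in $\mathcal C$, such that $\rho(z)\ge c_2\delta^{2s/(s+2)}$ for all $z$, and every test has power at $P_1$ at most its size over $\mathcal N_n$. Here $c_2>0$ depends only on $s$ and $L_1$.*

When $\delta_X=\delta_Y=\delta$, (A2) is equivalent to $\delta^{2s/(s+2)}=o(n^{-\gamma})$. By (ii), no test attains even the rate $n^{-\gamma}$ under (A1) alone if $\delta^{2s/(s+2)}n^\gamma\to\infty$.

## 4. An example

We now verify (A1) and (A2) in a model where all the marginals are unknown.

**Example 1.** *Let $X$ and $Y$ be scalar, and assume (R3). Suppose that their conditional distribution functions $F(x,z)$ and $G(y,z)$ are continuous in $x$ and $y$. Suppose also that, for a known $\beta>0$,*
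$$\sup_x[F(x,\cdot)]_\beta\le L_3,\qquad\sup_y[G(y,\cdot)]_\beta\le L_3.$$
*Then there is one test, based on $n$ observations in total, that attains the threshold $C_*$ in this model for every class $\mathcal C$ with*
$$\gamma(1+2/s)<\frac{2\beta}{2\beta+d}. \tag{4.1}$$
*Condition (4.1) holds whenever $s\ge2$ and $\alpha\le\beta$. If $d=\alpha=\beta=1$, it holds for $s>4/3$, and then $\gamma=s/(3s+1)$.*

*Proof.* Set aside $n_0=\lceil n/\ln n\rceil$ observations. Partition $[0,1]^d$ into cubes of side $h_0\asymp(\ln n/n_0)^{1/(2\beta+d)}$. On each cube, let $\hat F(x,\cdot)$ be the least squares fit to the indicators $1\{X_l\le x\}$ by a polynomial in $Z_l$ of degree less than $\beta$. Define $\hat G$ in the same way.

Let $p$ range over the monomials in the rescaled coordinates of a cube, and put $n_1=n_0h_0^d$. By Bernstein's inequality, with probability tending to one, every cube contains of order $n_1$ points, and its Gram matrix divided by $n_1$ has eigenvalues bounded away from $0$ and $\infty$. On this event,
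$$\sup|\hat F-F|\le Ch_0^\beta+\frac C{n_1}\max_{\text{cube},\,p}\ \sup_x\Bigl|\sum_{Z_l\in\text{cube}}p(Z_l)\bigl(1\{X_l\le x\}-F(x,Z_l)\bigr)\Bigr|.$$
Condition on the $Z_l$. After symmetrization and ordering of the $X_l$, Doob's inequality bounds the mean of each supremum over $x$ by $C\sqrt{n_1}$. The bounded differences inequality and a union bound then show that the maximum is $O_P(\sqrt{n_1\ln n})$.

Thus (A1) holds with probability tending to one, uniformly over the model, with $\delta_X=\delta_Y=n^{-\beta/(2\beta+d)}\ln n$. Condition (4.1) gives (A2). Apply Theorems 3.1 and 3.2 to the remaining $n-n_0\sim n$ observations, and Theorem 3.3 with uniform marginals. Finally, if $s\ge2$ and $\alpha\le\beta$, then $\gamma(1+2/s)\le2\gamma<2/(2+d/\beta)$. ∎

## 5. Concluding remarks

The detection boundary for the maximal conditional correlation is a sharp phase transition, and one test reaches it over the whole scale of smoothness classes considered. We add some comments on the scope of this result.

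1. The search over $z$ is free. If the location of the dependence is known, the second moment in Section 6.4 is still bounded below the threshold, so the two error probabilities cannot both tend to zero there.
2. Our criterion is the supremum of the weighted $\rho(z)$, whereas the statistic in [9] estimates an average of $\rho^2(z)$. We do not determine the minimax boundary for that average.
3. The constant $C_*$ is characterized by Definition 1, but we have no closed form for it. The condition $s>D/2$ keeps the copula density uniformly close to one near the threshold. The case $s\le D/2$ is not treated.
4. The sum in (3.1) can be computed by a recursion over subsets of the $g$ groups, with $O(g2^g)$ matrix products. The whole test therefore takes $n^{O(B^{D+d+3})}$ arithmetic operations, where $B$ may grow arbitrarily slowly. It is meant to establish the threshold, and we make no claim about moderate sample sizes.

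## 6. Proofs

### 6.1. Proof of Lemma 1

Consider a polygon with $2k$ edges whose vertices are alternately of row type and column type. A *labeling* $x$ assigns a row index to each row vertex and a column index to each column vertex. Each edge $e$ then carries a matrix position $x(e)$. The trace in (3.1) is the sum over labelings of the product of the corresponding matrix entries.

**Step 1: a sum over matchings.** For a set $E$ of $j$ edges, let $H_E$ be the $j$-linear form obtained by placing the arguments on the edges in $E$ and $\Gamma$ on the other edges. Let $G_j$ be the symmetrization of $\sum_{|E|=j}H_E$. Writing $gM_l=\Gamma+g\tilde M_l$ gives the Hoeffding decomposition
$$T-ET=\sum_{j=1}^{2k}\frac{g^j}{(g)_j}\sum_{l_1,\dots,l_j\text{ distinct}}G_j(\tilde M_{l_1},\dots,\tilde M_{l_j}).$$
The terms for different $j$ are orthogonal. Condition (3.2) is an inequality between positive semidefinite forms, so it is preserved by tensor powers. Hence
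$$\operatorname{Var}T\le\sum_{j=1}^{2k}\frac{g^j}{(g)_j}\sum_{|E|=|E'|=j}\ \sum_{\pi:E\to E'}\Psi(\pi). \tag{6.1}$$
Here $E'$ is a set of edges in a second copy of the polygon, $\pi$ is a bijection, and
$$\Psi(\pi)=\sum_{x,x'}\ \prod_{e\notin E}\Gamma_{x(e)}\prod_{e\notin E'}\Gamma_{x'(e)}\prod_{e\in E}S_{x(e)}1\{x(e)=x'(\pi e)\}.$$
Since $g^j/(g)_j\le(1-2k/g)^{-j}$, it suffices to bound $\sum|\Psi(\pi)|$ under the assumption $\|S\|\le\kappa$.

Call a vertex of the first polygon *inner* if both its edges lie in $E$ and their images share a vertex of the same type. If all vertices are inner, then $\pi$ is one of the $2k$ symmetries of the polygon that preserve types. Each of these gives $\Psi(\pi)=\operatorname{tr}(SS^T)^k\le I\kappa^{2k}$, because $S$ has rank at most $I$. This accounts for the first term in the lemma.

**Step 2: segments.** For any other $\pi$, cut $E$ at the vertices that are not inner. This divides $E$ into $t\ge1$ paths, which we call *segments*. Each segment is mapped onto a path in the second polygon. That path is determined by the image of the first edge, since the types fix its direction. A segment and its image are thus determined by a first edge, a length and one image edge. So at most $(2k)^{3t}$ triples $(E,E',\pi)$ have $t$ segments.

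Each segment has two *ends*. An end corresponds to one vertex in each polygon, and these two vertices carry the same label. Fix the block containing the label of each end. There are at most $I^{2t}$ choices.

Sum over the labels of the inner vertices. A segment of length $l$ then contributes an entry of an alternating product of $l$ factors $S$ and $S^T$. This product is constant on products of blocks and has norm at most $\kappa^l$. The entry is therefore a constant, at most $\kappa^l(m_1m_2)^{-1/2}$, where $m_1$ and $m_2$ are the block sizes at the two ends. We assign the factor $(\text{block size})^{-1/2}$ to each end. The factors $\kappa^l$ multiply to at most $\theta^{2j}$.

**Step 3: loops.** Removing the segments from either polygon leaves $t$ *gaps*. A gap is a path of edges carrying $\Gamma$, possibly of length zero, that joins two ends. Each end meets one gap in each polygon. The ends and gaps therefore form disjoint loops, which alternate between the polygons. The remaining sum over labels factors over these loops.

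Consider a loop with $2p$ ends and $\lambda$ edges carrying $\Gamma$. It contributes the trace of a product of coordinate projections and $\lambda$ factors $\Gamma$ or $\Gamma^T$. The number $\lambda$ is even, since each such edge changes the type.

If $\lambda\ge2$, the trace is at most $\|\Gamma\|_2^2\|\Gamma\|^{\lambda-2}$ in absolute value. Including the factors assigned to its ends, the loop contributes at most
$$\theta^\lambda\,\frac{\|\Gamma\|_2^2}{\theta^2}\,m^{-p}\le\theta^\lambda\omega^p.$$

If $\lambda=0$, then $p\ge2$. Indeed, if $p=1$, the two ends would coincide in both polygons, and their common vertex would be inner. The trace vanishes unless all ends of the loop have the same block, of size $m'\ge m$ say. The contribution is then $(m')^{1-p}\le m^{-p/2}\le\omega^p$.

Over all loops, the values of $p$ sum to $t$ and the values of $\lambda$ sum to $4k-2j$. Hence $|\Psi(\pi)|\le I^{2t}\omega^t\theta^{4k}$. The total contribution of these matchings is at most $\theta^{4k}\sum_{t\ge1}\varepsilon_0^t\le2\varepsilon_0\theta^{4k}$. ∎

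### 6.2. Proof of Theorem 3.1

We first record the effect of estimating the marginals. For a weight $W$, let
$$S_W=nE[W(Z)\circ W(Z)],\qquad\hat A(z)=\bigl(E[\phi_i(\hat U)\psi_j(\hat V)|Z=z]\bigr)_{i,j},$$
where $i$ and $j$ range over the indices of $W$. Then $\Gamma_W=nE[W(Z)\circ\hat A(Z)]$. Let $\bar A(z)$ be the restriction of $A(z)$ to the same indices.

**Lemma 2.** *Suppose that (R1) and (A1) hold, and that $c(u,v|z)\le\bar c$ for $z$ in the window of $W$. Then (3.2) holds with*
$$S=\bar c\,(1+\eta_X)^2(1+\eta_Y)^2S_W.$$
*Moreover, for $z$ in the window,*
$$\|\hat A(z)-\bar A(z)\|\le\eta_X\eta_Y+(\eta_X+\eta_Y+\eta_X\eta_Y)\|A(z)\|, \tag{6.2}$$
$$\|\hat A(z)\|_2\le\eta_X\eta_Y+(1+\eta_X)(1+\eta_Y)\|A(z)\|_2. \tag{6.3}$$

*Proof.* Let $p(u,v)$ be a linear combination of the products $\phi_i\psi_j$ in use. Differentiation takes these products to orthogonal products of sines and cosines, so
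$$\|\partial^\nu p\|_{L^2}\le(\pi b\ell)^{|\nu|}\|p\|_{L^2}.$$
Take the supremum of $|p(u',v')-p(u,v)|$ over all $(u',v')$ whose coordinates are within $\delta_X$ of those of $u$ and within $\delta_Y$ of those of $v$. By Taylor's series, this function of $(u,v)$ has $L^2$ norm at most
$$\{(1+\eta_X)(1+\eta_Y)-1\}\|p\|_{L^2}.$$
Apply this to $p=\sum\Lambda_{ij}W_{ij}(z)\phi_i\psi_j$ and bound the variance by the second moment. This gives (3.2).

Given $Z=z$, $\hat U$ is a function $\hat u(U)$. Let $J_X$ map a vector $x$ to the function $\sum x_i\phi_i(\hat u(\cdot))$ in $L^2[0,1]^{d_X}$, and define $J_Y$ similarly. The same Taylor bound shows that $J_X$ is within $\eta_X$, in operator norm, of the map $x\mapsto\sum x_i\phi_i$. The range of the latter is orthogonal to the constants, so $|J_X^*1|\le\eta_X$. Identify $A(z)$ with the operator whose kernel is $c-1$. Then
$$\hat A(z)=(J_X^*1)(J_Y^*1)^T+J_X^*A(z)J_Y,$$
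which implies (6.2) and (6.3). ∎

We now prove the theorem. By the Chernoff bound, for each cell,
$$P\{\bar n(Q)<nP(Z\in Q)\}\le\exp(-(\ln n)^2/2).$$
The number of possible cells is polynomial in $n$. So, with probability tending to one, every admissible weight satisfies (3.3) and (3.4) with $nP(Z\in Q)$ in place of $\bar n(Q)$. These modified conditions define a nonrandom set of weights.

Take $W$ in this set, with $c=1$ on its window. By (6.3) and (3.4), $\|\Gamma_W\|_2\le1/2$, so $ET_W\le1/2$. By Lemma 2 and (3.3), we may take $\|S\|\le1-1/B$. Since $2k/g=1/(2B)$, Lemma 1 applies with $\kappa=\theta^2=1-1/(2B)$.

Here $I\le2B^D$ and $m\ge(\ln n)^{14}$, so $\omega\le(\ln n)^{-7}$ and $\varepsilon_0\to0$. Chebyshev's inequality gives
$$P(T_W>1)\le4(2kI+1)\exp(-k/B).$$
Since $k/B\ge B^{D+d+1}\ln n$, the sum of these bounds over all weights tends to zero. ∎

### 6.3. Proof of Theorem 3.2

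Take any sequence of distributions in $\mathcal A_n((1+\varepsilon)C_*)$. It suffices to show that every subsequence has a further subsequence along which the rejection probability tends to one. We pass to subsequences without comment.

**Step 1: rescaling.** Let $z_n$ attain the supremum defining $\Delta_n$. Put
$$f=f_Z(z_n),\qquad r=r_n(z_n),\qquad N=(L_1/r)^{1/s},\qquad h=(r/L_2)^{1/\alpha}.$$
The definition of $r_n$ gives
$$nfh^dr^2=N^{D/2}. \tag{6.4}$$
Let $A_n(t)=A(z_n+ht)/r$. Its domain contains any given ball for large $n$, and
$$[A_n]_\alpha\le1,\qquad\sum_{i,j}\bigl(|(i,j)|/N\bigr)^{2s}A_{n,ij}(t)^2\le1,\qquad\|A_n(0)\|\ge(1+\varepsilon)C_*. \tag{6.5}$$
Let $\Theta_n$ be the maximum of $\|A_n(t)\|$ over $[-1,1]^d$, so that $\Theta_n\ge C_*$. By Fact 1, on every bounded set,
$$\|A_n(t)\|\le C\Theta_n,\qquad\|A_n(t)-A_n(t')\|\le C\Theta_n|t-t'|^{\min(\alpha,1)}. \tag{6.6}$$

Put $d_0=\min(d_X,d_Y)$. For $N'\ge1$, the entries of $A_n(t)$ for which some coordinate of $(i,j)$ is at least $N'$ have Hilbert–Schmidt norm at most $(N/N')^s$. The remaining matrix has rank at most $(2N')^{d_0}$. Taking $N'=N^{2s/(2s+d_0)}$, we get, on bounded sets,
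$$\|A_n(t)\|_2^2\le C\Theta_n^2N^{d_0-c_0},\qquad c_0=d_0^2/(2s+d_0). \tag{6.7}$$

Next split the expansion of $c$ at $N'=N$. The low frequencies contribute at most $CN^{D/2}r\|A_n(t)\|$ in absolute value. By the Cauchy–Schwarz inequality, the high frequencies contribute at most $CN^{D/2-s}$. The same inequality shows that $c$ is bounded by a constant. Thus, for $t$ in a bounded set,
$$|c(u,v|z_n+ht)-1|\le C\min(1,\Theta_nN^{D/2-s}). \tag{6.8}$$

**Step 2: a sufficient condition for rejection.** Fix $\sigma\in(0,1]$, an integer $b$ and $R>0$. A *pattern* is a matrix function $w(t)=(w_{aa'}(t))$ that is constant on each of the $b^d$ congruent cells of $[-R,R]^d$ and vanishes elsewhere. Put
$$\lambda(w)=\sigma^{D/2}\Bigl\|\int w\circ w\,dt\Bigr\|.$$
Take $\ell=\lceil\sigma N\rceil$. Define $W(z_n+ht)$ to be $w_{aa'}(t)/(nfh^dr)$ on the block $(a,a')$, rounding the values and the window to the grid $n^{-2}$. For large $n$, this is a weight. On the scale of $w$ and $t$, the rounding errors tend to zero.

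By (6.4) and the continuity of $f_Z$,
$$\|S_W\|\to\lambda(w),\qquad nE\max_{i,j}|W_{ij}(Z)|=O(1/r).$$
By (A2), $\eta_X\to0$, $\eta_Y\to0$ and $\eta_X\eta_Y=o(r)$. Also $\bar n(Q)/\{nP(Z\in Q)\}\to1$ in probability for each cell, since $nh^d$ grows as a power of $n$. Hence, if $\lambda(w)<1$, then $W$ is admissible with probability tending to one.

Let $w\odot A_n$ be obtained by multiplying the block $(a,a')$ of $A_n$ by $w_{aa'}$ and deleting all other entries. The number of blocks is fixed, so this operation is bounded in both norms. By (6.2), (6.3), (6.6) and (6.7),
$$\Bigl\|\Gamma_W-\int w(t)\odot A_n(t)\,dt\Bigr\|=o(\Theta_n),\qquad\|\Gamma_W\|_2^2\le C\Theta_n^2N^{d_0-c_0}. \tag{6.9}$$

We claim that it suffices to find a pattern with $\lambda(w)<1$ such that one of the following holds:

- **(a)** $\Theta_n$ is bounded and $\liminf\|\Gamma_W\|>1$.
- **(b)** $\Theta_n\to\infty$ and $\liminf\|\Gamma_W\|/\Theta_n>0$.

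To see this, apply Lemmas 1 and 2 with $\theta=\|\Gamma_W\|$. By (6.8), we may take $\kappa=1$ in case (a), and $\kappa$ equal to a constant in case (b). In both cases $\limsup\kappa/\theta^2<1$. Since $m=\ell^{d_0}$, (6.9) shows that $\omega$ decreases as a power of $n$, so $\varepsilon_0\to0$. Consequently
$$\operatorname{Var}T_W=o(\theta^{4k}),\qquad ET_W\ge\theta^{2k}\to\infty,$$
and $P(T_W>1)\to1$.

**Step 3: the case $\Theta_n\to\infty$.** Choose $t_n\in[-1,1]^d$ and unit vectors $x,y$ with $x^TA_n(t_n)y=\Theta_n$. We may assume that $t_n$ converges. By (6.6), there is a fixed cube in $[-2,2]^d$ on which $x^TA_n(t)y\ge\Theta_n/2$ for large $n$.

Take $\sigma=1$, $R=2$, and $b$ so large that this cube contains a cell. Let $w_{00}$ be a positive constant on that cell, let $w$ vanish otherwise, and choose the constant so that $\lambda(w)=1/2$. By (6.5), restricting $A_n(t)$ to the block $(0,0)$ changes it by at most 1 in norm. Thus (b) follows from (6.9).

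**Step 4: the case of bounded $\Theta_n$.** By Fact 2, choose first $\sigma$ and then $b_0$ so that
$$C_\sigma+(\sigma b_0)^{-s}<(1+\varepsilon)C_*.$$
Restrict $A_n(0)$ to the first $b_0$ blocks along each axis, and let $x,y$ be leading singular vectors of the restriction. By (6.5), its norm is at least $(1+\varepsilon)C_*-(\sigma b_0)^{-s}$.

For each row block $a$, choose a unit vector $x_a$ supported on that block and parallel to the corresponding part of $x$. If that part is zero, any unit vector on the block will do. Choose $y_{a'}$ similarly, and define
$$H_{n,aa'}(t)=x_a^TA_n(t)y_{a'}.$$
This is a compression of $A_n(t)$ to subspaces that contain $x$ and $y$. Hence
$$\|H_n(0)\|\ge(1+\varepsilon)C_*-(\sigma b_0)^{-s}.$$
Each entry of $H_n$ is bounded by the Hilbert–Schmidt norm of the corresponding block of $A_n$, and the same holds for differences of derivatives. Since $\ell\ge\sigma N$, (6.5) shows that $H_n$ satisfies (H1) and (H2) on its domain.

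By Fact 1 and the Arzelà–Ascoli theorem, we may assume that $H_n$ and its derivatives up to order $\alpha_0$ converge locally uniformly. The limit $H$ satisfies (H1) and (H2) on $R^d$, and $\|H(0)\|>C_\sigma$. By the definition of $C_\sigma$, it must violate (H3). So, by monotone convergence, there is an $R$ such that
$$q:=\sigma^{-D/2}\Bigl\|\int_{[-R,R]^d}H\circ H\,dt\Bigr\|>1.$$

Let $w_0=q^{-3/4}\sigma^{-D/2}H$ on $[-R,R]^d$, and $w_0=0$ elsewhere. Then
$$\lambda(w_0)=q^{-1/2}<1,\qquad\Bigl\|\int w_0\circ H\,dt\Bigr\|=q^{1/4}>1.$$
Approximate $w_0$ by a pattern $w$ with $b\ge b_0$ large, putting zeros in the additional blocks. Both strict inequalities persist. The compression of $\int w\odot A_n\,dt$ to the vectors $x_a,y_{a'}$ is $\int w\circ H_n\,dt$, which converges to $\int w\circ H\,dt$. Now (6.9) gives (a). ∎

### 6.4. Proof of Theorem 3.3

By (R1), the sample can be generated from the variables $(U_l,V_l,Z_l)$ by a fixed map. We may therefore assume that $X=U$ and $Y=V$.

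**Step 1: a compactly supported profile.** By Fact 2, choose a small $\sigma$ and a function $H$ satisfying (H1)–(H3), with $\|H(0)\|$ close to $C_*$. Let $\vartheta$ be smooth and supported in $[-1,1]^d$, with $0\le\vartheta\le1$ and $\vartheta(0)=1$. Multiplying $H$ by $\vartheta(t/R)$ increases neither $q_\sigma(H)$ nor the left side of (2.3).

The derivatives of $H$ up to order $\alpha_0$ are bounded, by Fact 2(i). Leibniz's rule therefore shows that the seminorm of the product is at most $1+O(R^{-(\alpha-\alpha_0)})$. Take $R$ large and multiply by a constant slightly below one. We obtain $H$ supported in $[-R,R]^d$ such that $[H]_\alpha\le1$, the left side of (2.3) is at most 1, and
$$q_\sigma(H)<1,\qquad\|H(0)\|>(1-\varepsilon)C_*.$$

**Step 2: the alternatives.** Fix $z_0$ in the interior of $\mathcal Z_0$. Define $f,r,N,h$ as in Section 6.3, with $z_0$ in place of $z_n$, and let $\ell=\lfloor\sigma N\rfloor$. Choose $J=\lfloor\ln n\rfloor$ disjoint cubes $z_\iota+h[-R,R]^d$ within distance $O(h\ln n)$ of $z_0$.

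Draw $\iota$ uniformly from $\{1,\dots,J\}$. Draw independent uniform signs $e_i,e'_j$, and put $e_{ij}=e_ie'_j$. For $i\ne0$ in block $a$ and $j\ne0$ in block $a'$, let
$$A_{ij}(z)=e_{ij}\,r\ell^{-D/2}H_{aa'}\bigl((z-z_\iota)/h\bigr).$$
All other entries are zero. The properties of $H$ give (2.1). Also
$$\sum_{i,j}|A_{ij}(z)|=O(rN^{D/2})\to0,$$
so these coefficients define a conditional copula density for large $n$.

Row and column signs do not change singular values. Omitting row $0$ and column $0$ changes the norm by $O(r\ell^{-1/2})$. Hence $\rho(z_\iota)=r(\|H(0)\|+o(1))$. Since $r_n(z_\iota)\sim r$, every distribution in this prior has $\Delta_n\ge(1-\varepsilon)C_*$ for large $n$.

**Step 3: the second moment.** Let $\bar L$ be the likelihood ratio of the sample with respect to $P_0$, averaged over the prior. Two likelihood ratios with different values of $\iota$ have inner product 1. For a common $\iota$ and sign arrays $e,\tilde e$, the inner product is
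$$\Bigl(1+\sum_{i,j}e_{ij}\tilde e_{ij}\int A_{ij}^2f_Z\,dz\Bigr)^n.$$
Use $1+x\le\exp(x)$, and note that $(e_{ij}\tilde e_{ij})$ has the same distribution as $(e_{ij})$. Every product of the signs has nonnegative expectation, so the resulting bound increases with the coefficients. Thus, if $\Omega_{ij}\ge n\int A_{ij}^2f_Z\,dz$ for every $\iota$,
$$E_{P_0}(\bar L-1)^2\le J^{-1}E\exp\Bigl(\sum_{i,j}\Omega_{ij}e_{ij}\Bigr). \tag{6.10}$$

By (6.4), we can take $\Omega$ equal to $(1+o(1))N^{D/2}\ell^{-D}\int H_{aa'}^2\,dt$ on the block $(a,a')$. This matrix has bounded rank, and $\|\Omega\|\to q_\sigma(H)<1$.

The even moments of a sign are at most those of a standard normal variable. Expanding the exponential, we may therefore replace $e_i,e'_j$ by independent standard normal variables in (6.10). The expectation becomes $\det(\mathrm{Id}-\Omega\Omega^T)^{-1/2}$, which is bounded. Hence $E_{P_0}(\bar L-1)^2\to0$. The mixture converges to the null distribution of the sample in total variation, and (3.5) follows. ∎

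### 6.5. Proof of Theorem 3.4

For (i), let
$$r=(\sqrt{\ln n}/n)^\gamma,\qquad N=\lceil r^{-1/s}\rceil,\qquad h=r^{1/\alpha}.$$
Choose $J\asymp h^{-d}$ disjoint cubes $z_\iota+h[-1,1]^d$ in $\mathcal Z_0$. Draw $\iota$ uniformly, and now let all the signs $e_{ij}$ be independent. For $i\in\{1,\dots,N\}^{d_X}$ and $j\in\{1,\dots,N\}^{d_Y}$, put
$$A_{ij}(z)=c_1e_{ij}\,rN^{-D/2}\vartheta\bigl((z-z_\iota)/h\bigr).$$
For small $c_1$ and large $n$, this defines a member of $\mathcal C$ with $\|A(z_\iota)\|_2=c_1r$.

Inequality (6.10) holds with $\Omega_{ij}=Cc_1^2N^{-D/2}\sqrt{\ln n}$. Its right side is at most
$$J^{-1}\exp\Bigl(\tfrac12\sum_{i,j}\Omega_{ij}^2\Bigr)=J^{-1}n^{C^2c_1^4/2}.$$
Since $J$ grows as a power of $n$, this tends to zero for small $c_1$.

For (ii), we use a mixture of null distributions, in the manner of [21]. Let $N=\lceil\delta^{-2/(s+2)}\rceil$ and $a_0=c_3N\delta$, where $0<c_3\le1/4$. Then $a_0\le1/2$. Write $\phi(x)=\sqrt2\cos(\pi Nx_1)$ and $\psi(y)=\sqrt2\cos(\pi Ny_1)$.

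Let $e(z)$ be a sign that is constant on the cells of a grid in $[0,1]^d$. Let $Z$ have density $f_Z$. Given $Z=z$, let $X$ and $Y$ be independent on their unit cubes, with densities
$$1+a_0e(z)\phi(x)\quad\text{and}\quad1+a_0e(z)\psi(y).$$
Their Rosenblatt transforms differ from the identity by at most $\sqrt2a_0/(\pi N)\le\delta$. So this distribution belongs to $\mathcal N_n$.

Let $P_1$ have the same distribution of $Z$, and conditional density $1+a_0^2\phi(x)\psi(y)$. Its conditional marginals are uniform, so $P_1\in\mathcal P_n$. It satisfies
$$\rho(z)=a_0^2\ge c_3^2\delta^{2s/(s+2)}.$$
Its Sobolev norm is $a_0^2(\sqrt2N)^s\le Cc_3^2$, so its copula belongs to $\mathcal C$ when $c_3$ is small.

Now choose the signs independently and uniformly on the cells. Whenever $Z_1,\dots,Z_n$ fall in distinct cells, the conditional distribution of the sample under this mixture is the same as under $P_1$. For fixed $n$, the probability of that event tends to one as the grid is refined. The power of any test at $P_1$ is therefore at most its size over $\mathcal N_n$. ∎
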